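\documentclass[aps,pre,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Exact recovery of the Lyapunov spectrum of Fermi-Pasta-Ulam chains of oscillators from the motion of one impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The information carried by the momentum of an impurity in a periodic chain of $N$ Fermi-Pasta-Ulam oscillators is determined analytically for every $N\ge2$ and every impurity mass $M\ge1$. It is proved that, at every energy density $\epsilon$ and for all sampling times outside a discrete set, the time series of this single variable has the same Kolmogorov-Sinai entropy and the same complete Lyapunov spectrum as the whole chain. Any crossover between weak and strong chaos, such as the one related numerically to a relaxation time of the impurity in a previous work [M. Romero-Bastida, Phys. Rev. E {\bf 69}, 056204 (2004)], is therefore reproduced identically by the series. Apart from finitely many values of $\epsilon$, the energy and the motion of the impurity even determine almost every microscopic state up to a mirror reflection, which is false for the harmonic chain. Neither ergodicity nor genericity of the interaction or of the observable is assumed. Finally, the embedding dimension and the resolution that such a detection requires are discussed.
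\end{abstract}

\maketitle

\section{Introduction}

Whether the chaos of a many-particle system can be measured by watching one of its particles has been debated since an experiment on Brownian motion was interpreted as evidence of a positive Kolmogorov-Sinai (KS) entropy~\cite{Gaspard}. Nonchaotic models were soon found to give the same signal~\cite{Dettmann}, and data of finite length and resolution were shown to leave the distinction between chaos and noise undecided~\cite{Cencini}. These objections concern the quality of the data. They leave open a more basic question: how much of the microscopic dynamics is contained in the record of the tracer at all?

The Fermi-Pasta-Ulam (FPU) chain is a natural place to ask it. Its largest Lyapunov exponent changes its scaling with the energy density $\epsilon$ at the strong stochasticity threshold (SST)~\cite{Pettini}. A heavy impurity placed in the chain has a momentum relaxation time $\tau$ whose scaling also changes~\cite{RB}. Romero-Bastida~\cite{Romero} located the two crossovers numerically at $\epsilon\approx1.18$ and $\epsilon\approx1.00$, and proposed that the impurity is a probe of the chain. He conjectured that the KS entropy of its momentum time series would also detect the SST. A later study~\cite{RCB} found a qualitative change in this series, but its entropy estimate for weak chaos exceeded the microscopic value by several orders of magnitude.

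General embedding theory does not settle the matter. The theorems of Refs.~\cite{Takens,Sauer} reconstruct a dynamical system from a {\sl generic} observable. The closest result to ours that we know of is due to \'Spiewak~\cite{Spiewak}. He shows that, for a prevalent observable, the delay map is almost everywhere a local diffeomorphism and allows the Lyapunov exponents to be approximated. For networks, observation from one node has been studied for generic interactions~\cite{Joly}, and symmetries are a known obstacle~\cite{Whalen}. Here both the interaction and the observable are prescribed, and both have a mirror symmetry. In the harmonic chain this symmetry hides about half of the normal modes from the impurity.

In the present work we prove that the quartic anharmonicity removes the obstacle completely, except for the reflection itself. The model is described in Sec.~II. In Sec.~III we show that the record of the impurity determines the microscopic state. In Sec.~IV we show that its time series has exactly the entropy and the Lyapunov spectrum of the chain. The meaning and the limits of these results are examined in Sec.~V, and Sec.~VI contains the conclusions.

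\section{The Model and its Analytical Investigation}

We consider the Hamiltonian of Ref.~\cite{Romero},
\be
H=\sum_{i=0}^{N}\left[\frac{p_i^2}{2m_i}+\frac{r_i^2}{2}+\frac{\beta r_i^4}{4}\right],\quad r_i=x_{i+1}-x_i,
\ee
with indices taken modulo $N+1$. The impurity has mass $m_0=M$, displacement $X=x_0$ and momentum $P=p_0$. All other masses equal one. Throughout, $N\ge2$, $M\ge1$ and $\beta>0$ are arbitrary.

We work in the center-of-mass frame, so that the phase space $\Gamma\simeq\mathbb R^{2N}$ is given by $\sum m_ix_i=\sum p_i=0$. Since $H$ is strictly convex on $\Gamma$, each energy surface $\Sigma_\epsilon=\{H=N\epsilon\}$ with $\epsilon>0$ is a compact connected analytic manifold of dimension $d=2N-1$. The flow $\phi_t$ preserves its microcanonical measure $\mu$. The reflection $R:(x_i,p_i)\mapsto(x_{-i},p_{-i})$ commutes with the flow and preserves $H$ and $P$.

Rescaling $x$, $p$ and $t$ by $s/\sqrt\beta$, $s^2/\sqrt\beta$ and $1/s$ turns the potential into
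\be
V_\eta(r)=\eta r^2/2+r^4/4,\qquad\eta=s^{-2}.
\label{eq:eta}
\ee
All values $\eta>0$ thus describe the same model with different units of energy, and we use this form in Sec.~III. The case $\eta=0$ will be called the quartic chain.

The derivatives $f_k=d^kP/dt^k$ at $t=0$ are polynomials on $\Gamma$. Give weight 1 to displacements and weight 2 to momenta. Then $f_k$ has weight at most $k+2$, and its part of weight $k+2$ is the corresponding polynomial of the quartic chain.

We call two states {\sl partners} if they have the same energy and the same record $P(t)$ on some time interval. By analyticity in $t$, this means that $H$ and all the $f_k$ agree. Following the rank condition of control theory~\cite{Hermann}, we call a state {\sl observable} if the differentials $df_k$ span the cotangent space there. Equivalently, the equations linearized along its trajectory have no nonzero solution with $\delta P\equiv0$. This also makes sense for complex states, with solutions understood as power series in $t$.

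By Hilbert's basis theorem, each infinite system of polynomial equations met below is equivalent to a finite subsystem. We fix $K$ so large that the indices $k\le K$ suffice in all of them, with $\eta$ counted among the variables. The basic properties of semialgebraic sets and of their dimension are used as in Ref.~\cite{BCR}.

\section{Time Record of the Heavy Impurity}

The states $z$ and $Rz$ are always partners. Our first result is that typically there is no other ambiguity.

\begin{theorem}
For all but finitely many $\epsilon>0$, and for $\mu$-almost every $z\in\Sigma_\epsilon$, the only partners of $z$ are $z$ and $Rz$.
\end{theorem}

We first show that the unobservable states have codimension at least two. This forces almost all states to have the same number of partners, which can then be counted near one convenient trajectory. Both steps use the very slow spreading of a local kick in the quartic chain. We write $\ord y$ for the order of vanishing of a power series $y(t)$ at $t=0$, with $\ord0=\infty$.

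\begin{lemma}
There is a complex plane of states, with one coordinate $q$ of weight 1 and one coordinate $v$ of weight 2, on which the quartic chain is observable at every $(q,v)\ne(0,0)$.
\end{lemma}

\begin{proof}
The equations $m_i\ddot x_i=r_i^3-r_{i-1}^3$ are Galilean invariant, so we may prescribe initial data in any frame and then project them onto $\Gamma$. Let all particles be at rest at $x_i=0$, except for one or two kicked sites whose displacement and velocity are nonzero multiples of $(q,v)$. Put $\kappa=0$ if $q\ne0$, $\kappa=1$ otherwise, and
\be
e_j=(\kappa+1)3^j-1,\qquad e_{j+1}=3e_j+2.
\label{eq:e}
\ee
Picard iteration shows that a site at distance $j$ from the kick has $\ord x_i\ge e_j$. Suppose it has exactly one neighbor at distance $j-1$, with leading term $ct^{e_{j-1}}$. Its own leading term is then $c^3t^{e_j}/[m_ie_j(e_j-1)]$.

If $N=2\ell$, give the data $(q,v)$ to site $\ell$. The stretches $r_0,\dots,r_{N-1}$ have the orders $e_0,\dots,e_{\ell-1}$, each twice, whose sum is $e_\ell-\kappa-N$. The remaining bond has $\ord r_N\ge e_\ell$.

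If $N=2\ell+1$, give the data $(q,v)$ to site $\ell+1$ and $\zeta(q,v)$ to site $\ell$, where $\zeta\ne1$ is a complex solution of $\zeta^{3^\ell}=M$. The orders of $r_0,\dots,r_{N-1}$ now add up to $\kappa+2\sum_{j<\ell}e_j=e_\ell-N+1$. The leading terms of $x_0$ and $x_N$ coincide, so $\ord r_N\ge e_\ell+1$.

In both cases
\be
\ord r_N-\sum_{i<N}\ord r_i\ge N.
\label{eq:cut}
\ee
Now take a linearized solution with $\delta P\equiv0$. Put $\xi_i=\delta x_i-\delta x_0$ and $g_i=3r_i^2(\xi_{i+1}-\xi_i)$. Then $\xi_0=0$ and $g_0=g_N=-3r_N^2\xi_N$, and we can proceed around the ring by
\be
\xi_{i+1}=\xi_i+\frac{g_i}{3r_i^2},\qquad g_{i+1}=g_i+\ddot\xi_{i+1}.
\label{eq:rec}
\ee
Reaching $\xi_N$ takes $N$ divisions and $N-1$ double differentiations. By Eq.~(\ref{eq:cut}),
\begin{align*}
\ord\xi_N&\ge\ord g_0-2\sum_{i<N}\ord r_i-2(N-1)\\
&\ge\ord\xi_N+2.
\end{align*}
Hence $\xi_N\equiv0$ and $g_0\equiv0$, and Eq.~(\ref{eq:rec}) gives $\xi_i\equiv0$ for all $i$. In the center-of-mass frame the solution is zero.
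\end{proof}

\begin{lemma}
For $\eta>0$ the unobservable states form an algebraic set $B\subset\Gamma$ of dimension at most $2N-2$.
\end{lemma}

\begin{proof}
The complex unobservable states are the common zeros of the $2N\times2N$ minors of the Jacobian matrix of the $f_k$. If they contained a hypersurface, a nonconstant polynomial $W$ would divide all these minors. Each minor of the quartic chain is either zero or the top-weight part of the corresponding minor for $\eta>0$. It would therefore be divisible by the top-weight part $\hat W$ of $W$.

On the plane of Lemma 1, $\hat W$ is a polynomial in two complex variables with no constant term, so it vanishes at some $(q,v)\ne(0,0)$. The quartic chain would be unobservable there, a contradiction. The complex dimension is thus at most $2N-2$, and it bounds the dimension of the real part.
\end{proof}

The next lemma is a general fact about analytic maps, and will be used again in Sec.~IV.

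\begin{lemma}
Let $F$ be a proper analytic map from an analytic manifold to a Euclidean space, which is an immersion outside a closed null set $B$. The complement $\Omega$ of $F^{-1}(F(B))$ is open and has full measure. For almost every $z$, the image of $F$ is near $F(z)$ an analytic manifold with local coordinates given by $z$. The number of points in the fiber of $z$ agrees almost everywhere with a locally constant function on $\Omega$.
\end{lemma}

\begin{proof}
The set $F(B)$ is closed and has zero Hausdorff measure in the dimension of the domain. Since $F$ is locally bi-Lipschitz off $B$, its preimage is null.

Let $z\in\Omega$. By properness, the preimage of a small ball around $F(z)$ consists of finitely many disjoint open sets. Each is mapped diffeomorphically onto a connected closed analytic submanifold of the ball, which we call a sheet. By the identity theorem, two sheets either coincide or meet in a closed null subset of each. The number of sheets that coincide locally with the sheet of a given point is therefore locally constant. Through the image of almost every point there passes no other sheet.
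\end{proof}

Apply this to $F=(H,f_0,\dots,f_K)$, which is proper and whose fibers are the sets of partners. By Lemma 2, $F(B)$ has dimension at most $2N-2$. The same holds for $F^{-1}(F(B))$, because the fibers are discrete off $B$. The complement of a closed semialgebraic set of codimension two is connected. Hence {\sl almost all states in $\Gamma$ have the same number $\nu$ of partners}. It remains to show that $\nu=2$.

For this we return to the quartic chain. Let $z_*$ be the state in which all stretches vanish and the impurity moves with unit velocity relative to all the other particles. Since $\sum_{i\ne0}p_i=-P$, we have $H\ge P^2/2M+P^2/2N$. Equality requires vanishing stretches and equal momenta $p_i$ for $i\ne0$. Therefore $z_*$ is its own only partner.

To study its neighborhood, let $n=\lceil N/2\rceil$ and write, for $0\le l<n$,
\[
x_{l+1}-x_l=s_l+a_l,\qquad x_{-l-1}-x_{-l}=s_l-a_l.
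\]
These variables and their velocities are coordinates on $\Gamma$, subject to $\sum a_l=\sum\dot a_l=0$ when $N$ is odd. The reflection changes the sign of $a$. With $G_l=s_l^3+3s_la_l^2$ and $J_l=3s_l^2a_l$, the equations of motion give $\dot P=2G_0$ and
\begin{align}
\ddot s_l&=G_{l+1}-c_lG_l+G_{l-1},\nonumber\\
\ddot a_l&=J_{l+1}-c'_lJ_l+J_{l-1}+O(|a|^3).
\label{eq:sa}
\end{align}
Terms with index $-1$ or $n$ are omitted. Of the constants we need only $c_0=1+2/M$ and $c'_0=1$.

The trajectory of $z_*$ is a kick at site 0 with $\kappa=1$. Along it $a=0$ and $s_l=\sigma_l(t)$, where $\sigma_l$ has order $e_l=2\cdot3^l-1$ and a negative leading coefficient. Put $k_l=3\sigma_l^2$. An antisymmetric perturbation obeys, to first order,
\be
\ddot b_l=k_{l+1}b_{l+1}-c'_lk_lb_l+k_{l-1}b_{l-1}.
\label{eq:b}
\ee
It reaches the impurity only at second order. For two solutions $b,\tilde b$ of Eq.~(\ref{eq:b}), the symmetric response $u$ satisfies
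\begin{align}
\ddot u_l&=g_{l+1}-c_lg_l+g_{l-1},\nonumber\\
g_l&=k_lu_l+3\sigma_lb_l\tilde b_l,
\label{eq:u}
\end{align}
and the resulting change of $\dot P$ is $2g_0$.

Integrating twice and iterating expresses $b_l$ and $g_l$ as sums over walks on the bonds. A step out of bond $l$ for $b$, or into bond $l$ for $g$, involves multiplication by $k_l$ and two integrations. It raises the order by $2e_l+2=e_{l+1}-e_l$. A step between different bonds preserves the sign of the leading coefficient. Among the walks joining two bonds, the direct one has strictly the lowest order.

In particular, a term of $g_l$ reaches $g_0$ with its order raised by $e_l-1$. The initial values $u_l(0)$ and $\dot u_l(0)$ thus contribute to $g_0$ at the orders
\be
3e_l-1\quad\mbox{and}\quad3e_l\qquad(0\le l<n).
\label{eq:hom}
\ee
These are all different. Without sources, every nonzero $u$ therefore gives a nonzero $g_0$ whose order is in this list. The source on bond $l$ contributes at the order
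\be
o_l=2e_l-1+\ord b_l+\ord\tilde b_l,
\label{eq:src}
\ee
with sign opposite to that of the leading coefficient of $b_l\tilde b_l$.

\begin{lemma}
Let $b$ and $\tilde b$ be nonzero real solutions of Eq.~(\ref{eq:b}). Suppose that $b=\tilde b$, or else that $b_l(0)$ and $\tilde b_l(0)$ do not both vanish for any $l$. Then $g_0\not\equiv0$ for every solution of Eq.~(\ref{eq:u}).
\end{lemma}

\begin{proof}
We say that a solution is excited on a bond if its initial value or velocity there is nonzero.

Suppose first that both solutions are excited on bond 0 and that $g_0\equiv0$. Then $\sigma_0u_0=-b_0\tilde b_0$. Since $\sigma_0(0)=0$, we may assume $b_0(0)=0$ and normalize $\dot b_0(0)=1$. Equations (\ref{eq:sa}) and (\ref{eq:b}) give
\begin{align*}
\sigma_0&=-t+(1+2/M)\,t^5/20+O(t^9),\\
b_0&=t-3t^5/20+O(t^8),\\
\tilde b_0&=\gamma(1-t^4/4)+\gamma'(t-3t^5/20)+O(t^8),
\end{align*}
with $(\gamma,\gamma')\ne(0,0)$. The coefficients of $t^4$ and $t^5$ in $u_0=-b_0\tilde b_0/\sigma_0$ are then
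\[
\gamma\,(2/M-7)/20\quad\mbox{and}\quad\gamma'(2/M-5)/20.
\]
Both must vanish, because $\ddot u_0=g_1=O(t^5)$. This is impossible for $M\ge1$.

Otherwise we may assume that the first bond on which $b$ is excited is $i\ge1$. For $l<i$ we have $\ord b_l\ge e_{i+1}-e_{l+1}$, so that
\[
o_l\ge3e_i-e_l-1\ \ (l<i),\qquad o_l\ge2e_{i+1}-1\ \ (l>i).
\]
If $\tilde b$ is also excited on bond $i$, then $o_i\le2e_i+1$, which is smaller than every other $o_l$.

If it is not, the hypothesis gives $b_i(0)\ne0$ and $\tilde b_{i-1}(0)\ne0$. By Eq.~(\ref{eq:b}), $b_{i-1}$ has order $2e_i+2$ and the sign of $b_i(0)$. Likewise $\tilde b_i$ has order $2e_{i-1}+2$ and the sign of $\tilde b_{i-1}(0)$. Thus $o_{i-1}=o_i=3e_i-e_{i-1}-1$, these two contributions have the same sign, and every other $o_l$ is larger.

In either case the sources give a nonzero contribution to $g_0$ whose order lies strictly between $3e_{i-1}$ and $3e_i-1$. No order in the list (\ref{eq:hom}) lies in this gap, so the initial values of $u$ cannot cancel it.
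\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $u$ and $w$ denote the symmetric and antisymmetric parts of the deviation of a state from $z_*$. The map $\mathbf f=(f_0,\dots,f_K)$ of the quartic chain is even in $w$, so
\begin{align*}
\mathbf f(u,w)-\mathbf f(0,0)={}&Au+Q(w,w)\\
&+O(|u|^2+|u||w|^2+|w|^4),
\end{align*}
with $A$ linear and $Q$ symmetric and bilinear. The components of $Au+Q(w,\tilde w)$ with $k\ge1$ are the successive derivatives at $t=0$ of $2g_0$ in Eq.~(\ref{eq:u}). Hence $A$ is injective, and $Q(w,\tilde w)$ is outside its range for initial data as in Lemma 4.

Fix $w_0$ with all the displacements $a_l$ nonzero. This is possible also for odd $N$, since then $n\ge2$. The map $Y(u,w)=Au+Q(w,w)$ has three properties.

(i) It vanishes only at the origin, by Lemma 4 with $b=\tilde b$. By homogeneity, $|Y|\ge c(|u|+|w|^2)$ for some $c>0$.

(ii) If $Y(u,w)=Y(0,w_0)$, then $Au+Q(w-w_0,w+w_0)=0$. Lemma 4 gives $w=\pm w_0$, and then $u=0$.

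(iii) Its differential at $(0,w_0)$, namely $Au+2Q(w,w_0)$, is injective, again by Lemma 4.

Consider the states $z_\theta=(0,\theta w_0)$ as $\theta\to0$. Their partners tend to $z_*$, because $F$ is proper and $z_*$ has no other partner. By (i) they satisfy $|u|+|w|^2=O(\theta^2)$. The rescaled maps $\theta^{-2}[\mathbf f(\theta^2u,\theta w)-\mathbf f(0,0)]$ converge to $Y$ in $C^1$ on bounded sets. By (ii) the rescaled partners accumulate only at $(0,\pm w_0)$. By (iii) the rescaled maps are injective immersions on fixed neighborhoods of these two points. So for a small fixed $\theta$ the state $z_\theta$ is observable and its only partners are $z_\theta$ and $Rz_\theta$.

Now let $\eta>0$ be small. The map $F$ depends smoothly on $\eta$, and $V_\eta\ge V_0$ confines the partners of states near $z_\theta$ to a fixed compact set. These partners are therefore close to $z_\theta$ or to $Rz_\theta$. Near each of these two points $F$ remains injective. Thus an open set of states has at most two partners, and $\nu=2$. By the rescaling (\ref{eq:eta}) this holds for every $\eta>0$.

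The states with a partner other than $z$ and $Rz$ thus form a semialgebraic null set, which lies in the zero set of a nonzero polynomial. This polynomial has finitely many zeros on some ray from the origin, so it vanishes identically on at most finitely many energy surfaces. On each of the others its zero set is $\mu$-null.
\end{proof}

\section{Phase-space dynamics from the time series}

We now suppose that the observer knows nothing about the model and has only the stationary series $P_k=P(k\Delta)$, with sampling time $\Delta$ and initial state distributed according to $\mu$. Two standard constructions are available.

The first is the entropy per unit time $h(\rho,\Delta)$ of the symbol sequence $\lfloor P_k/\rho\rfloor$ at resolution $\rho$~\cite{Wang}. Its limit as $\rho\to0$ is the KS entropy of the series per unit time.

The second is the ideal form of the method of Eckmann and Ruelle~\cite{ER}. Let $\mathcal S\subset\mathbb R^{2N}$ be the support of the distribution of $2N$ consecutive samples. Suppose that near the observed point $(P_k,\dots,P_{k+d})$ the set $\mathcal S$ is a smooth graph $y_d=\Theta(y_0,\dots,y_{d-1})$. We then define $C_k$ as the Jacobian matrix, at that point, of
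\be
(y_0,\dots,y_{d-1})\mapsto(y_1,\dots,y_{d-1},\Theta).
\label{eq:shift}
\ee

Let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents of the flow on $\Sigma_\epsilon$. They may depend on the trajectory, since ergodicity is not assumed.

\begin{theorem}
For every $\epsilon>0$ there is a set of exceptional sampling times, with finitely many points in each bounded interval, such that the following holds for all other $\Delta>0$.

(a) The series has the KS entropy of the chain:
\be
\lim_{\rho\to0}h(\rho,\Delta)=h_{KS}=\int\sum_{\lambda_i>0}\lambda_i\,d\mu .
\label{eq:h}
\ee

(b) For $\mu$-almost every trajectory all the $C_k$ are defined, and the singular values $\Lambda_i(j)$ of $C_{j-1}\cdots C_0$, in decreasing order, satisfy
\be
\lim_{j\to\infty}\frac{\ln\Lambda_i(j)}{j\Delta}=\lambda_i,\qquad i=1,\dots,d.
\label{eq:lyap}
\ee

The same statements hold for the position series $X(k\Delta)$.
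\end{theorem}

\begin{proof}
By Lemma 2, $B$ is a null subset of every energy surface. So the $df_k$, restricted to $\Sigma_\epsilon$, span its cotangent space almost everywhere. Let $m$ be the least integer with $df_0\wedge\dots\wedge df_m\equiv0$ on $\Sigma_\epsilon$. On an open set, $df_m$ is a smooth combination of $df_0,\dots,df_{m-1}$. The Lie derivative along the flow sends $df_k$ to $df_{k+1}$, so the same is true of every $df_k$. Hence $m=d$.

Consider the delay map $\Phi=(P_0,\dots,P_{d-1})$ on $\Sigma_\epsilon$. Taylor expansion in $\Delta$ and the Vandermonde determinant give
\begin{multline}
dP_0\wedge\dots\wedge dP_{d-1}\\
=\Delta^{d(d-1)/2}\left[df_0\wedge\dots\wedge df_{d-1}+O(\Delta)\right].
\label{eq:wr}
\end{multline}
Choose a state at which the wedge product on the right is nonzero. There the left side is a nonzero analytic function of $\Delta\in\mathbb R$, and we take its positive zeros as the exceptional set. For any other $\Delta>0$, $\det D\Phi$ is a nonzero analytic function on $\Sigma_\epsilon$. It vanishes only on a null set, and $\ln|\det D\Phi|$ is integrable.

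To prove (a), put $T=\phi_\Delta$ and let $\mathcal P$ be the $\sigma$-algebra generated by the whole series. The Abramov-Rokhlin formula~\cite{AR} states that the entropy of $T$ exceeds that of the series by
\be
\sup_{\mathcal A}\lim_{j\to\infty}\frac1j\,\mathsf H\Big(\bigvee_{k<j}T^{-k}\mathcal A\,\Big|\,\mathcal P\Big),
\label{eq:AR}
\ee
where $\mathcal A$ runs over finite partitions and $\mathsf H$ is conditional entropy.

Given $\gamma>0$, choose finitely many disjoint Borel sets, say $L$ of them, on each of which $\Phi$ is injective and whose complement has measure less than $\gamma$. Outside that complement, the series and the label of the set determine the state. The conditional entropy in Eq.~(\ref{eq:AR}) is therefore at most $\ln(L+1)+\gamma j\ln|\mathcal A|$. Since $\gamma$ is arbitrary, the excess is zero. This gives the first equality in Eq.~(\ref{eq:h}). The second is Pesin's formula~\cite{Pesin}, which holds for a $C^2$ diffeomorphism of a compact manifold preserving a smooth measure.

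To prove (b), note that $\mathcal S$ is the image of the map $(P_0,\dots,P_d)$. This map is an immersion wherever $\det D\Phi\ne0$. By Lemma 3, $\mathcal S$ is an analytic hypersurface near almost every observed point. It is a graph over the first $d$ coordinates because $D\Phi$ is invertible. By invariance of $\mu$, this holds at all sampling times along almost every trajectory.

Locally $\Phi$ conjugates $T$ to the map (\ref{eq:shift}), so
\be
C_{j-1}\cdots C_0=D\Phi(T^jz)\,DT^j(z)\,D\Phi(z)^{-1}.
\label{eq:conj}
\ee
The norm of $D\Phi$ is bounded, and that of its inverse is at most a constant times $|\det D\Phi|^{-1}$. By integrability and Birkhoff's theorem, $j^{-1}\ln|\det D\Phi(T^jz)|\to0$ almost everywhere. The outer factors in Eq.~(\ref{eq:conj}) thus change the singular values only by factors $e^{o(j)}$, and Eq.~(\ref{eq:lyap}) follows from Oseledets' theorem.

Finally, the time derivatives of $X$ include all the $f_k/M$, so the same proof applies to $X$.
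\end{proof}

By Eq.~(\ref{eq:wr}) and compactness, every sufficiently small $\Delta$ is admissible simultaneously for all $\epsilon$ in a given closed interval of positive values, such as the range $0.01\le\epsilon\le100$ of Ref.~\cite{Romero}.

\section{Discussion}

Reference~\cite{Romero} compares two different curves, $\tau(\epsilon)$ and $\lambda_1(\epsilon)$, and finds that they bend at nearby energies. Theorem 2 replaces this comparison by an identity. The curves $\lambda_1(\epsilon)$ and $h_{KS}(\epsilon)$ obtained from the impurity {\sl are} those of the chain, and so is the rest of the spectrum. Any threshold defined from them has the same value in both descriptions, for every $N$ and $M$. The momentum series thus detects the SST exactly as well as the full dynamics does, which is the strongest possible form of the proposal made in that work.

We do not prove that $h_{KS}$ is positive or that these curves have a crossover; for that we rely on the numerical evidence. Nor do we claim that the bend of $\tau(\epsilon)$ is caused by chaos. Indeed, tagged-particle diffusion in this chain is well described numerically by the thermodynamic sound speed~\cite{Roy}.

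The position is as good a probe as the momentum in principle. The difference between them reported in Ref.~\cite{RCB} must therefore come from the limitations of the data, two of which can be quantified.

The first is the embedding dimension. Since $\det D\Phi\ne0$ almost everywhere, any $m\le2N-1$ consecutive samples have a joint probability density. They satisfy no deterministic relation, so the window of $2N$ samples in Theorem 2(b) is the shortest possible. Their block entropy $\mathsf H_m$ grows as $m\ln(1/\rho)$ when $\rho\to0$~\cite{Renyi}. The usual estimate $(\mathsf H_{m+1}-\mathsf H_m)/\Delta$ then diverges for every $m\le2N-2$, whatever the value of $h_{KS}$. This supports the explanation suggested in Ref.~\cite{RCB} for the overestimate found there, with $m$ of order 60 and $N=300\,000$.

The second is the resolution. The measure $\mu$ is isotropic in the mass-weighted momenta, which gives $\langle P^2\rangle\le2M\epsilon$. An integer variable of variance $\sigma^2$ has entropy at most $\frac12\ln[2\pi e(\sigma^2+1/12)]$~\cite{Cover}. Applying this to $\lfloor P/\rho\rfloor$ yields, for every $N$,
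\be
\Delta\,h(\rho,\Delta)\le\ln\left(1+\frac{\sqrt{2M\epsilon}}{\rho}\right)+\frac12\ln(2\pi e).
\ee
If $h_{KS}$ is proportional to $N$, then at fixed $\Delta$ the limit (\ref{eq:h}) is approached only at resolutions exponentially small in $N$. Our results are therefore compatible with the objections of Refs.~\cite{Dettmann,Cencini}.

The words ``almost every'' cannot be dropped from Theorem 1, because every motion with $x_{-i}=-x_i$ has $P\equiv0$. The anharmonicity is also essential. For $\beta=0$ the $\lfloor N/2\rfloor$ antisymmetric modes can be added to any motion without affecting the impurity. For $\beta>0$ they become visible through the product $b_l\tilde b_l$ in Eq.~(\ref{eq:u}), which conceals only their common sign.

The proof of Theorem 2 uses only the quartic term of the potential and the convexity of $H$. It applies to any strictly convex quartic polynomial potential, including those with a cubic term, and to arbitrary positive masses. The only change is in the positive number whose root is $\zeta$ in Lemma 1.

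\section{Conclusions}

We have proved that one impurity is an exact probe of a finite periodic FPU chain. At every energy density, and for all sampling times outside a discrete set, its time series has the KS entropy and the entire Lyapunov spectrum of the chain. At all but finitely many energy densities its record fixes almost every microscopic state up to reflection. It remains open whether these exceptional energies and sampling times actually occur. It would also be interesting to know whether the reconstruction survives in the infinite chain, and in lattices of higher dimension, where more modes are hidden from the impurity in the harmonic approximation.

\end{document}
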